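\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper, left=3cm, right=3cm, top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fQ}{{\mathfrak Q}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Frac}{{\rm Frac}}
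\newcommand{\Kos}{{\rm Kos}}
\newcommand{\divf}{{\rm div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Km}{K^{\fm}_0}
\newcommand{\Kr}{\wt{K}^{\fm}_0}

\begin{document}
\title{Srinivas' conjecture in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srinivas' conjecture predicts that the length identifies the Grothendieck
group of perfect complexes supported at an isolated quotient singularity
with $\Z$. It is known in characteristic zero. We prove it for all tame
quotients in positive and mixed characteristic, and disprove it for wild
quotients in every positive characteristic and every dimension at least
three. The subgroup generated by Koszul complexes is $\Z$ in all cases.
We also compute the Grothendieck group for every normal surface singularity
with algebraically closed residue field of positive characteristic.
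\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
Over a regular local ring, the length is the only additive invariant of a
module of finite length. Over a singular local ring, the modules which have
both finite length and finite projective dimension can carry other
invariants. This is the source of the negative intersection multiplicities
found by Dutta, Hochster and McLaughlin \cite{DHM}. It is also the local
reason why the $K$-theory of vector bundles on a singular variety may fail
to embed in that of coherent sheaves. One would therefore like to know the
singularities for which the length is still a complete invariant.

\subsection{Srinivas' conjecture}
By a {\sl singularity} we shall mean an excellent normal local domain
$(R, \fm)$ of dimension $d \ge 2$ whose residue field $k$ is algebraically
closed. We do not assume that $R$ contains a field. Let $\Km(R)$ be the
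Grothendieck group of perfect complexes of $R$-modules with homology of
finite length. If $R$ is Cohen-Macaulay, this is the Grothendieck group of
modules of finite length and finite projective dimension
(see \cite[Proposition~2]{RS}). The alternating sum of the lengths of the
homology modules defines the length map
\[
\chi \colon \Km(R) \to \Z .
\]
It is surjective (see \S~\ref{sec:Prelim}), and we denote its kernel by
$\Kr(R)$.

We call $R$ an {\sl isolated quotient singularity} if its completion is
$S^G$, where $S$ is a complete regular local ring with residue field $k$
and $G$ is a finite group which acts trivially on $k$ and freely on the
punctured spectrum of $S$. The quotient is {\sl tame} if $|G|$ is
invertible in $k$, and {\sl wild} otherwise. The following question
originates in \cite[p.~38]{Srinivas-1}. We use the name and the formulation
with perfect complexes given in \cite{PS}, and drop the restriction to
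characteristic zero made there.

\begin{conj}[Srinivas]\label{conj:Srinivas}
The length map is an isomorphism for every isolated quotient singularity.
\end{conj}

Srinivas \cite{Srinivas-1} studied rational double points, and Levine
\cite{Levine-1} studied quotient surface singularities over a field. In
characteristic zero, Levine \cite{Levine-2} proved the conjecture for
$d \le 3$, and up to torsion for all $d$. Pavic and Shinder
\cite[Proposition~3.11]{PS} completed the case of characteristic zero,
using singularity categories and cdh-cohomology. To our knowledge, the
problem has remained open in positive characteristic for $d \ge 3$, and in
mixed characteristic.

\subsection{Resolution of the conjecture}
The answer depends on the ramification. On the positive side, we prove the
following (see \S~\ref{sec:Tame}).

\begin{thm}\label{thm:Tame}
The length map is an isomorphism in each of the following cases.
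\begin{enumerate}
\item
$R$ is a tame isolated quotient singularity, of equal or mixed
characteristic.
\item
The completion of $R$ is $k[[x_1, \ldots , x_d]]^G$, where $G$ is a finite
linearly reductive group scheme over $k$ which acts linearly, and freely
away from the origin.
\end{enumerate}
If $R$ is a wild isolated quotient singularity and $p = {\rm char}(k)$,
then $\Kr(R)$ is a $p$-primary torsion group of bounded exponent.
\end{thm}

This $p$-primary group need not vanish (see \S~\ref{sec:Wild}).

\begin{thm}\label{thm:Wild}
Let $k$ be an algebraically closed field of characteristic $p > 0$ and let
$d \ge 3$. Then there is an isolated quotient singularity
$R = k[[x_1, \ldots , x_d]]^G$ for which $\Kr(R)$ is not finitely
generated. One can take $G = \Z/p$ if $p$ is odd, and $G = (\Z/2)^2$ if
$p = 2$.
\end{thm}

Thus Conjecture~\ref{conj:Srinivas} is false in every positive
characteristic. The examples are singularities of quotients of products of
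curves. They are not Cohen-Macaulay, so the theorem is a statement about
perfect complexes and not about modules.

\subsection{Koszul complexes}
A part of the conjecture survives wild ramification. Let $F^d\Km(R)$ be the
subgroup generated by the Koszul complexes on systems of parameters. It is
the local analogue of the subgroup of 0-cycles in the Grothendieck group of
a singular variety. In \S~\ref{sec:High-D}, we prove the following.

\begin{thm}\label{thm:Div}
For every singularity $R$, the map $\chi \colon F^d\Km(R) \to \Z$ is
surjective and its kernel is divisible.
\end{thm}

A divisible group of bounded exponent is zero. Hence
Theorems~\ref{thm:Tame} and~\ref{thm:Div} imply the following.

\begin{cor}\label{cor:Koszul}
For every isolated quotient singularity, tame or wild, one has
$F^d\Km(R) \xrightarrow{\simeq} \Z$. In other words, the class of a Koszul
complex is determined by the multiplicity of its system of parameters.
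\end{cor}

We shall see that $F^2\Km(R) = \Km(R)$ when $d = 2$. So the bound $d \ge 3$
in Theorem~\ref{thm:Wild} is sharp.

\subsection{Surface singularities}
In dimension two, we can go beyond quotient singularities. By
\cite{Lipman-2}, there is a projective resolution $X \to \Spec(R)$, which is
an isomorphism away from $\fm$, and whose reduced closed fiber
$\iota \colon E \hookrightarrow X$ is a strict normal crossing divisor.
Let $E_1, \ldots , E_r$ be the components of $E$ and let $\Gamma$ be its
dual graph.

Krishna and Srinivas \cite{KS} described the Chow group of 0-cycles of a
normal surface over a field in terms of all infinitesimal thickenings of
$E$. Krishna \cite[\S~8]{Krishna} showed that the reduced divisor suffices
for affine and projective varieties in positive characteristic. His proof
uses global torsion theorems. The next result shows that the thickenings
already make no contribution to the local group, and that this remains true
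in mixed characteristic (see \S~\ref{sec:Char-p}).

\begin{thm}\label{thm:Surface}
Let $R$ be a singularity of dimension two with ${\rm char}(k) = p > 0$.
Then there is an exact sequence
\[
G_1(E) \xrightarrow{\iota^* \iota_*} SK_1(E) \to \Km(R) \to \CH_0(E) \to 0,
\]
and $\chi$ is induced by the degree map on $\CH_0(E)$.
\end{thm}

Here, $\CH_0(E)$ is the Chow group in the sense of Fulton. The theorem
lets us classify the surface singularities for which the length is a
complete invariant.

\begin{cor}\label{cor:Classify}
Under the hypotheses of Theorem~\ref{thm:Surface}, the following are
equivalent.
\begin{enumerate}
\item
The length map is an isomorphism.
\item
$\Km(R)$ is finitely generated.
\item
Every $E_i$ is rational, and either $\Gamma$ is a tree or $k$ has
transcendence degree at most one over $\F_p$.
\end{enumerate}
\end{cor}

Condition (3) holds for all rational singularities (see \cite{Lipman-1}),
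and for many singularities which are not rational. We also obtain a local
form of Roitman's torsion theorem, including the $p$-torsion.

\begin{cor}\label{cor:Roitman}
Under the hypotheses of Theorem~\ref{thm:Surface}, suppose that $\Gamma$ is
a tree. Then the torsion subgroup of $\Km(R)$ is isomorphic to that of
$\oplus_i \Pic^0(E_i)$.
\end{cor}

\subsection{Outline of the proofs}
We identify $\Km(R)$ with $SK_1$ of the punctured spectrum. Each of our
vanishing results is then proven by showing that a group is divisible and
has bounded exponent. For quotient singularities, the bound comes from a
transfer. For surfaces, it comes from pro-descent \cite{KST} and a theorem
of Geisser and Hesselholt \cite{GH}. The technique of playing the latter
theorem against divisibility is due to Krishna \cite[\S\S~3--4]{Krishna}.

The main step is Proposition~\ref{prop:Principal}, which says that the
classes of principal units on the curves of a surface singularity generate
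a divisible group. We realize the singularity on a curve over a complete
discretely valued field. After extending this field, we divide a point in
the Picard group of the curve and write the unit as a norm. This last
device is familiar from the theory of Somekawa $K$-groups
(see \cite{Kahn}). In dimension two, Theorem~\ref{thm:Div} is close to the
duality theorems of Saito \cite{Saito} and Suzuki \cite{Suzuki}. We need
the finer statement about principal units, and do not use these theorems.
The case $d \ge 3$ is reduced to surfaces by Grothendieck's connectedness
theorem.

In the wild examples, we push forward an invariant unit from a divisor. If
the resulting class vanishes, a residue computation shows that the
logarithmic derivative of the unit is a trace. We write down units for
which it is not.

\subsection{Notations}
We use the $K$-theory of \cite{TT}, and write $G_*$ for the $K$-theory of
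coherent sheaves. For a scheme $Y$, we let $SK_1(Y)$ be the kernel of
$\det \colon K_1(Y) \to H^0(Y, \sO^{\times}_Y)$. It is a direct summand of
$K_1(Y)$. If $Y$ is integral, it is also the kernel of the restriction to
the generic point. The punctured spectrum of $R$ is denoted by $U$, and its
fraction field by $F$. For another singularity $R'$, we write $U'$ and $F'$.

\section{$K$-theory with support and some preliminary results}
\label{sec:Prelim}
In this section, we describe generators for $F^d\Km(R)$ and record two
facts about finite extensions. The completion of a singularity is again a
singularity, and it has the same group $\Km$ by \cite[Theorem~2.6.3]{TT}.
It also has the same subgroup $F^d\Km$, since its parameter ideals are
extended from parameter ideals of $R$. {\sl We therefore assume from now on
that $R$ is complete.}

\subsection{The punctured spectrum}
As $R$ is normal and local with $d \ge 2$, we have
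$K_1(R) = R^{\times} = H^0(U, \sO^{\times}_U)$, and $K_0(R) = \Z$ injects
into $K_0(U)$. The localization sequence thus gives an isomorphism
\begin{equation}\label{eqn:SK1}
SK_1(U) \xrightarrow{\simeq} \Km(R),
\end{equation}
which we treat as an identification. If $a$ is an endomorphism of a perfect
complex on $\Spec(R)$ which is a quasi-isomorphism on $U$, the boundary map
sends its class in $K_1(U)$ to the class of its cone.

The closed points of $U$ are the primes $\fp$ with $\dim(R/\fp) = 1$. The
normalization $D_{\fp}$ of $R/\fp$ is a complete discrete valuation ring
with residue field $k$ and fraction field $k(\fp)$. Let $v_{\fp}$ be its
valuation. A unit of $D_{\fp}$ is called {\sl principal} if its image in
$k$ is $1$. If $\fp$ is a regular point of $U$, the push-forward
$K_1(k(\fp)) \to K_1(U)$ sends $u \in k(\fp)^{\times}$ to a class
$[\fp, u] \in SK_1(U)$. Comparing with the boundary map
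$G_1(U) \to G_0(k)$, we get
\begin{equation}\label{eqn:chi}
\chi([\fp, u]) = v_{\fp}(u).
\end{equation}
In particular, $\chi$ is surjective.

\begin{lem}\label{lem:Koszul}
The group $F^d\Km(R)$ is generated by the classes $[\fp, u]$, where $\fp$
runs through the regular closed points of $U$. If $d = 2$, it is equal to
$\Km(R)$.
\end{lem}
\begin{proof}
Let $\Sigma \subset U$ be the singular locus. Let
$(f, a) = (f_1, \ldots , f_{d-1}, a)$ be a system of parameters such that
$V(f) \cap \Sigma = \emptyset$. On $U$, the Koszul complex $\Kos(f)$
resolves the structure sheaf of the Artinian scheme $V(f) \cap U$. Since
$\Kos(f,a)$ is the cone of $a$ on $\Kos(f)$, d\'evissage gives
\begin{equation}\label{eqn:Koszul}
[\Kos(f,a)] = \sum_{\fp \in V(f) \cap U}
{\rm length}(R_{\fp}/(f)) \, [\fp, a].
\end{equation}
By prime avoidance, every system of parameters can be brought to this form
by adding to each member a combination of the others. This does not change
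its Koszul complex up to isomorphism. So we get one inclusion.

Conversely, let $\fp$ be a regular closed point and let
$u \in k(\fp)^{\times}$. Choose $f_1, \ldots , f_{d-1} \in \fp$ which
generate $\fp R_{\fp}$. After modifying them successively by elements of
$\fp^2$, we can assume that $V(f)$ has dimension one and misses $\Sigma$.
The total quotient ring of $(R/(f))_{\rm red}$ is a product of fields, one
of which is $k(\fp)$. Write its element $(u, 1, \ldots , 1)$ as $a/b$,
where $a, b \in \fm$ lie in no minimal prime of $(f)$. Then
\eqref{eqn:Koszul} gives $[\fp, u] = [\Kos(f,a)] - [\Kos(f,b)]$.

If $d = 2$, then $U$ is regular of dimension one. The last assertion
follows from the exact sequence
$\oplus_{\fp} k(\fp)^{\times} \to K_1(U) \to F^{\times}$.
\end{proof}

\subsection{Norms and transfers}
If $R \subset R'$ is a finite extension of singularities of dimension two,
the map $g \colon U' \to U$ is finite and flat. For a point $\fp'$ over
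$\fp$, we have
\begin{equation}\label{eqn:Push}
g_*[\fp', u'] = [\fp, N_{k(\fp')/k(\fp)}(u')].
\end{equation}
The next lemma will allow us to lift classes along $g_*$.

\begin{lem}\label{lem:Norm}
Let $L'/L$ be a finite extension of complete discretely valued fields with
algebraically closed residue field $k$. Then the norm
$L'^{\times} \to L^{\times}$ is surjective, preserves the normalized
valuations, and maps the principal units onto the principal units.
\end{lem}
\begin{proof}
For Galois extensions, and hence for separable ones, the surjectivity is
proven in \cite[Chap.~V, \S~5]{Serre}. A purely inseparable extension of
degree $p$ is $L^{1/p}/L$, and its norm is the bijection $u \mapsto u^p$.
The valuations are preserved because the residue degree is one. Finally, a
multiplicative section $k^{\times} \to L^{\times}$ splits both unit groups
as the product of $k^{\times}$ and the principal units, and the norm
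respects these splittings.
\end{proof}

\begin{lem}\label{lem:Transfer}
Let $R \subset R'$ be a finite extension of singularities such that
$g \colon U' \to U$ is flat of degree $n$. Then the kernel of
$g^* \colon SK_1(U) \to SK_1(U')$ is killed by $n^d$. If the length map of
$R'$ is an isomorphism (for instance, if $R'$ is regular), this kernel is
equal to $\Kr(R)$ and to the torsion subgroup of $\Km(R)$.
\end{lem}
\begin{proof}
Write $[g_*\sO_{U'}] = n - \nu$ in $K_0(U)$. As $\nu$ has rank zero and $U$
is quasi-affine of dimension $d-1$, we have $\nu^d = 0$. If
$g^*(\alpha) = 0$, the projection formula gives $n\alpha = \nu\alpha$, and
hence $n^d\alpha = 0$. If $SK_1(U') \simeq \Z$, it follows that $\Ker(g^*)$
is the torsion subgroup and that the quotient by it embeds in $\Z$. Since
$\chi$ maps this quotient onto $\Z$, it does so bijectively.
\end{proof}

\section{Divisibility for surface singularities}\label{sec:Div-2}
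In this section, $R$ has dimension two and $k$ has any characteristic. Our
goal is to show that $\Kr(R)$ is divisible. We fix a resolution $X$ as in
the introduction. The curve $E$ is connected because $R$ is normal.

\subsection{$SK_1$ of a resolution}
For a closed point $\fp \in U$, the map $\Spec(k(\fp)) \to U$ extends to a
finite map $\Spec(D_{\fp}) \to X$. We call its image a {\sl branch}, and
denote the closed point of this branch by $z(\fp) \in E$. The prime
divisors of $X$ are the branches and the curves $E_i$. A unit $u$ of
$D_{\fp}$ has a push-forward $\langle \fp, u \rangle \in SK_1(X)$, which
restricts to $[\fp, u]$ on $U$.

The boundary map $K_1(U) \to G_0(E)$ sends $[\fp, u]$ to
$v_{\fp}(u)[z(\fp)]$. Every closed point of $E$ lies on a branch, and the
subgroup of $G_0(E)$ generated by the closed points is $\CH_0(E)$. So the
localization sequence gives an exact sequence
\begin{equation}\label{eqn:Loc}
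G_1(E) \xrightarrow{\iota_*} SK_1(X) \to SK_1(U) \to \CH_0(E) \to 0.
\end{equation}
By \eqref{eqn:chi}, the map $\chi$ is induced by the degree on $\CH_0(E)$.

\begin{lem}\label{lem:Generators}
The group $SK_1(X)$ is generated by the classes $\langle \fp, u \rangle$
with $u \in D^{\times}_{\fp}$.
\end{lem}
\begin{proof}
The push-forward $K_1(k) \to K_1(X)$ from a closed point is zero, because
it factors through the zero map $K_1(k) \to K_1(D_{\fp})$ for some $\fp$.
The coniveau spectral sequence \cite[\S~7.5]{Quillen} therefore embeds
$SK_1(X)$ in the homology of the complex
\begin{equation}\label{eqn:Gersten}
K_2(F) \xrightarrow{\partial}
\Big(\bigoplus_{\fp} k(\fp)^{\times}\Big) \oplus
\Big(\bigoplus_i k(E_i)^{\times}\Big) \xrightarrow{\divf}
\bigoplus_{z \in X^{(2)}} \Z,
\end{equation}
where $\partial$ is the tame symbol. It suffices to show that this homology
is generated by the groups $D^{\times}_{\fp}$.

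Write $\fp \sim \fp'$ if there is $\beta \in K_2(F)$, with trivial tame
symbols along all the $E_i$, such that
$\sum_{\fq} v_{\fq}(\partial_{\fq}\beta) \, \fq = \fp - \fp'$. This is an
equivalence relation. We claim that $z(\fp) = z(\fp')$ implies
$\fp \sim \fp'$. In proving this, we let $X'$ be any scheme obtained from
$X$ by successive blow-ups of closed points, and $E'$ its reduced closed
fiber.

Suppose first that the branches $C, C' \subset X'$ of $\fp, \fp'$ are
regular and meet transversely at a point $z$. A finite set of closed points
of $X'$ lies in an affine open set, so every divisor is principal near such
a set. Let $\Sigma_1$ consist of $z$ and a closed point on each component
of $E'$. Choose $f \in F^{\times}$ with $\divf(f) = C$ near $\Sigma_1$.
Then $\divf(f)$ is a combination of branches, so its support has only
finitely many closed points. Let $\Sigma_2$ be the union of these points
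with $\Sigma_1$, and choose $g$ with $\divf(g) = C'$ near $\Sigma_2$. The
supports of $\divf(f)$ and $\divf(g)$ contain no component of $E'$ and meet
only at $z$. Hence $\beta = \pm\{f, g\}$ shows that $\fp \sim \fp'$.

Any two regular branches through $z$ are transverse to a third one, so they
are equivalent. We next show that an arbitrary branch $C$ through $z$ is
equivalent to the regular ones, by induction on the length of
$D_{\fp}/\sO(C)$. If $C$ is singular, we blow up $z$. This lowers the
length, so $C$ is equivalent to every regular branch through the closed
point of its strict transform. We choose such a branch transverse to the
new exceptional curve. Its image in $X'$ is a regular branch through $z$.
The claim follows.

Now take a cycle in \eqref{eqn:Gersten}. The map
$K_2(F) \to \oplus_i k(E_i)^{\times}$ is surjective by weak approximation.
So we can assume that the cycle is of the form $(u_{\fp})_{\fp}$, with
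trivial components along $E$. For each closed point $z$, we then have
$\sum_{z(\fp) = z} v_{\fp}(u_{\fp}) = 0$. By the claim, we can add a
boundary to make every $u_{\fp}$ a unit.
\end{proof}

\subsection{Dividing a branch}
We fix a complete discrete valuation ring $O \subset R$ with residue field
$k$, uniformizer $\pi$ and fraction field $K$. In mixed characteristic, we
can take $O = W(k)$. In equal characteristic, we can take $O = k[[\pi]]$
for a coefficient field $k$ and any nonzero $\pi \in \fm$. We call a closed
point of $U$ {\sl vertical} if it contains $\pi$, and {\sl horizontal}
otherwise.

We shall use the following case of field patching
\cite[\S~5 and Theorem~7.1]{HH}. Let $L_0 = \Frac(O[[T]])$, let $\wt{L}$ be
its completion for the $\pi$-adic valuation, and let
$L_{\infty} \subset \wt{L}$ be the fraction field of the $\pi$-adic
completion of $O[T^{-1}]$. Then two finite \'etale algebras, over $L_0$ and
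$L_{\infty}$, which become isomorphic over $\wt{L}$ are the base changes of
one finite \'etale $K(T)$-algebra.

\begin{lem}\label{lem:Divide}
Assume that $\pi$ is a uniformizer of $R_{\fq}$ for every vertical point
$\fq$. Let $\fp$ be a horizontal point and let $n \ge 1$. Then there is a
finite extension $K'/K$ with the following properties.
\begin{enumerate}
\item
$F' = F \otimes_K K'$ is a field.
\item
The normalization $R'$ of $R$ in $F'$ has a prime $\fp'$ over $\fp$ with
$k(\fp') = K'$.
\item
The class of $\fp'$ in $\Pic(R'[\pi^{-1}])$ is divisible by $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Every finite extension of $K$ is generated by a root of an Eisenstein
polynomial, and this polynomial is still Eisenstein over $R_{\fq}$. So (1)
holds for all $K'$.

Choose $T \in \fm$ whose image in $k(\fq)$, for each vertical point $\fq$,
is nonzero, and is not a $p$-th power if ${\rm char}(k) = p > 0$. This only
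requires avoiding finitely many proper $k$-subspaces of $\fm/\pi R$. Then
$R$ is finite over $O[[T]]$ and each $k(\fq)$ is separable over $k((T))$.
Hence $F \otimes_{L_0} \wt{L}$ is a product of unramified extensions of
$\wt{L}$. By Krasner's lemma, each $k(\fq)/k((T))$ is defined by a monic
polynomial with coefficients in $k[T]$. Lifting these polynomials to
$O[T]$, we see that $F \otimes_{L_0} \wt{L}$ comes from an \'etale algebra
over $K(T)$, and in particular from one over $L_{\infty}$. Patching now
gives a finite separable extension $L/K(T)$ such that
$F = L \otimes_{K(T)} L_0$.

Let $B$ be the integral closure of $K[T]$ in $L$. By Weierstrass
preparation, $O[[T]][\pi^{-1}]$ is a principal ideal domain. Its maximal
ideals correspond to the closed points of $\A^1_K$ with $|T| < 1$, and the
completed local rings are the same. It follows that
$B \otimes_{K[T]} O[[T]][\pi^{-1}]$ is regular, and hence equal to
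$R[\pi^{-1}]$. The horizontal points of $U$ are therefore the closed points
of $\Spec(B)$ with $|T| < 1$, again with the same completed local rings.
For any finite extension $K'/K$, the same holds for $R'$ and the integral
closure $B'$ of $K'[T]$ in $L \otimes_K K'$.

The union $\ov{B}$ of the rings $B'$ is the coordinate ring of a smooth
affine curve over $\ov{K}$. So $\Pic(\ov{B})$ is divisible. Choose a point
$x$ of this curve over $\fp$, and write $x = n\Delta + \divf(h)$. For $K'$
large enough, we have $\ov{B} = B' \otimes_{K'} \ov{K}$, and $x$, $\Delta$
and $h$ are defined over $K'$. The point $\fp'$ corresponding to $x$
satisfies (2) and (3).
\end{proof}

Let $N(R) \subset SK_1(U)$ be the subgroup generated by the classes
$[\fp, u]$, where $u$ is a principal unit of $D_{\fp}$.

\begin{prop}\label{prop:Principal}
The group $N(R)$ is divisible.
\end{prop}
\begin{proof}
We use two observations. First, for a finite extension $R \subset R'$, we
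have $g_*N(R') \subset N(R)$, and a generator $[\fp, u]$ of $N(R)$ lifts to
a generator $[\fp', u']$ of $N(R')$ at any chosen point $\fp'$ over $\fp$.
This follows from \eqref{eqn:Push} and Lemma~\ref{lem:Norm}. Second, let
$b \in 1 + \fm$ and let $\Delta = \sum n_{\fp}\fp$ be a divisor on $U$. The
element
\[
\Delta \cdot b := \sum n_{\fp}[\fp, b] \in N(R)
\]
is the product of $[\Delta] \in K_0(U)$ and $b \in K_1(U)$. So it depends
only on the linear equivalence class of $\Delta$.

We now fix $n \ge 1$ and a generator $[\fp, u]$, and show that
$[\fp, u] \in nN(R)$.

Suppose that $\fp$ is horizontal. The residue field of a vertical point is
a Laurent series field over $k$. So Epp's theorem (see \cite{Epp} and
\cite[Tag~09F9]{SP}) applies. It says that after replacing $K$ by a finite
extension, and $R$ by its normalization in a compositum, all vertical
points have ramification index one over $O$. By the first observation, we
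can assume this. We then pass to the extension given by
Lemma~\ref{lem:Divide}. We are reduced to the case where $k(\fp) = K$, and
$\fp$ is linearly equivalent on $U$ to $n\Delta + \Delta_0$ with $\Delta_0$
vertical. Now $u \in 1 + \pi O$ is an element of $1 + \fm$, and it
restricts to $1$ at every vertical point. Therefore
\[
[\fp, u] = n(\Delta \cdot u) + \Delta_0 \cdot u = n(\Delta \cdot u).
\]

Suppose next that $\fp$ is vertical. Let $\fQ$ be the kernel of the map
$R[t] \to D_{\fp}$ which sends $t$ to $u$. It contains a monic polynomial
$P$. The local ring $R[t]_{\fQ}$ is regular, and an element $w \in \fp$
which generates $\fp R_{\fp}$ is part of a regular system of parameters for
it. After replacing $P$ by $P + w$ if necessary, we can thus assume that
$R[t]/(P)$ is regular at $\fQ$. Let $R'$ be the normalization of the
component of $R[t]/(P)$ through $\fQ$. Then $\fQ$ defines a point
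$\fp' \in U'$ with $k(\fp') = k(\fp)$. The image $b$ of $t$ in the local
ring $R'$ restricts to $u$ at $\fp'$, so it is congruent to $1$ modulo the
maximal ideal. We have $[\fp, u] = g_*(\fp' \cdot b)$. Since $\fp'$ is
linearly equivalent to a combination of horizontal points, we conclude by
the previous case.
\end{proof}

\begin{thm}\label{thm:Div-2}
If $R$ is a singularity of dimension two, then $\Kr(R)$ is divisible.
\end{thm}
\begin{proof}
Fix a multiplicative section $k^{\times} \to O^{\times}$. Let
$M_0 \subset SK_1(X)$ be generated by the classes $\langle \fp, c \rangle$
with $c \in k^{\times}$, and let $M_1$ be generated by the classes
$\langle \fp, u \rangle$ with $u$ principal. Lemma~\ref{lem:Generators}
says that
\begin{equation}\label{eqn:M}
SK_1(X) = M_0 + M_1.
\end{equation}
The group $M_0$ is divisible because $k^{\times}$ is. The image of $M_1$ in
$SK_1(U)$ is $N(R)$, which is divisible by
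Proposition~\ref{prop:Principal}. Since $E$ is connected, the subgroup of
degree zero in $\CH_0(E)$ is the quotient of $\oplus_i \Pic^0(E_i)$ by a
finitely generated subgroup. So it is divisible too. The theorem now
follows from \eqref{eqn:Loc}.
\end{proof}

\section{Surface singularities in positive residue characteristic}
\label{sec:Char-p}
We keep the notations of \S~\ref{sec:Div-2} and assume throughout this
section that ${\rm char}(k) = p > 0$. We compare $SK_1(X)$ with $SK_1(E)$,
and then prove Theorem~\ref{thm:Surface} and its corollaries.

\subsection{Restriction to the exceptional divisor}
Let $Z \subset E$ be the set of nodes, and let $\wt{Z}$ be its inverse
image in $\wt{E} = \amalg_i E_i$. We write $KH$ for homotopy $K$-theory
\cite{Weibel-2}.

\begin{lem}\label{lem:Curve}
The following hold.
\begin{enumerate}
\item
$K_1(E) \simeq KH_1(E)$, and there is an exact sequence
\[
K_2(\wt{E}) \oplus K_2(Z) \to K_2(\wt{Z}) \xrightarrow{\partial} SK_1(E)
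\to \oplus_i SK_1(E_i) \to 0.
\]
\item
$SK_1(E)$ is generated by the products $([\mathcal{L}] - 1) \cdot c$ with
$\mathcal{L} \in \Pic(E)$ and $c \in k^{\times}$.
\item
$SK_1(E)$ has no $p$-torsion.
\end{enumerate}
\end{lem}
\begin{proof}
The theory $KH$ satisfies Mayer-Vietoris for the conductor square of $E$,
and it agrees with $K$ on the regular schemes $\wt{E}$, $Z$ and $\wt{Z}$.
So the fiber of $K(E) \to KH(E)$ is the bi-relative $K$-theory of this
square, which can be computed on an affine neighborhood of $Z$. It vanishes
in degrees at most zero by classical excision. It vanishes in degree one by
\cite{GW}, because $\Omega^1_{\wt{Z}/Z} = 0$. This gives (1), except for
the surjectivity on the right.

By localization, $SK_1(E_i)$ is generated by $\Pic(E_i) \cdot k^{\times}$,
and $\Pic(E)$ maps onto $\Pic(\wt{E})$. The surjectivity follows. The group
$K_2(\wt{Z})$ is generated by the symbols $\{a, c\}$ with
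$a \in K_1(\wt{Z})$ and $c \in k^{\times}$, and
$\partial\{a, c\} = \pm\partial(a) \cdot c$. Here
$\partial(a) = [\mathcal{L}] - 1$ for the line bundle $\mathcal{L}$ glued
by $a$. This proves (2).

By \cite[Theorem~8.4]{GL}, one has $K_n(Y; \Z/p) = 0$ if $Y$ is smooth over
$k$ and $n > \dim(Y)$. The Mayer-Vietoris sequence then gives
$KH_2(E; \Z/p) = 0$, which implies (3).
\end{proof}

\begin{lem}\label{lem:Bounded}
The map $\iota^* \colon SK_1(X) \to SK_1(E)$ is surjective. Its kernel is
killed by a power of $p$ and contains $M_1$.
\end{lem}
\begin{proof}
Every regular point of $E$ is cut out by a transverse branch. So
$\Pic(X) \to \Pic(E)$ is surjective, and the first assertion follows from
Lemma~\ref{lem:Curve}(2).

Let $X_n = X \otimes_R R/\fm^n$. The pro-descent theorem
\cite[Theorem~A]{KST} says that the map of pro-abelian groups
$\{K_1(R, \fm^n)\}_n \to \{K_1(X, X_n)\}_n$ is an isomorphism. For some
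$n$, the image of $K_1(X, X_n)$ in $K_1(X)$ therefore lies in $R^{\times}$.
Hence $SK_1(X)$ injects into $K_1(X_n)$, and $\Ker(\iota^*)$ is a
subquotient of $K_1(X_n, E)$. By \cite[Theorem~A]{GH}, if $p$ is nilpotent
in a ring, then each relative $K$-group of a nilpotent ideal is killed by a
power of $p$. As in \cite[\S~3]{Krishna}, the Mayer-Vietoris sequence for a
finite affine cover extends this to the pair $(X_n, E)$. This proves the
second assertion.

Finally, let $u \in D_{\fp}$ be a principal unit and let
$Y = \Spec(D_{\fp}) \times_X E$. This is an Artinian local scheme, and the
fiber product is Tor-independent. So $Y \to E$ has finite Tor-dimension,
and $\iota^*\langle \fp, u \rangle$ is the push-forward of $u|_Y$. The
function $1 + t(u - 1)$ is a unit on $Y \times \A^1$. Its push-forward to
$K_1(E \times \A^1)$ restricts to zero at $t = 0$ and to
$\iota^*\langle \fp, u \rangle$ at $t = 1$. These restrictions are equal
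because $K_1(E) \simeq KH_1(E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Surface}}
By Lemmas~\ref{lem:Curve}(3) and~\ref{lem:Bounded}, the group
$M_0 \cap \Ker(\iota^*)$ is the $p$-primary torsion subgroup of $M_0$, and
it has bounded exponent. It is divisible because $M_0$ is. So it is zero,
and \eqref{eqn:M} shows that $\Ker(\iota^*) = M_1$.

In particular, the image $N(R)$ of $M_1$ in $SK_1(U)$ has bounded exponent.
It is divisible by Proposition~\ref{prop:Principal}. We conclude that
$N(R) = 0$. The map $SK_1(X) \to SK_1(U)$ therefore factors through
$SK_1(X)/M_1 \simeq SK_1(E)$, and \eqref{eqn:Loc} becomes the desired
sequence. $\hfill \square$

\subsection{Proofs of Corollaries~\ref{cor:Classify} and~\ref{cor:Roitman}}
We first analyze the cokernel $Q$ of
$\iota^*\iota_* \colon G_1(E) \to SK_1(E)$. The push-forwards from the
components to $\Spec(k)$ give a map
$SK_1(E) \to \oplus_i SK_1(E_i) \to (k^{\times})^r$. Let $V(E)$ be its
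kernel. We also have the exact sequence
\[
K_1(\wt{E}) \oplus K_1(Z) \to G_1(E) \to K_0(\wt{Z}) \to
K_0(\wt{E}) \oplus K_0(Z).
\]
The last map is injective if $\Gamma$ is a tree. The image of the first map
is generated by classes supported at closed points, which die in $K_1(X)$,
and by the classes $\sum_i [\sO_{E_i}] \cdot c_i$ with
$(c_i) \in (k^{\times})^r$. On the latter, the composite
$(k^{\times})^r \to SK_1(E) \to (k^{\times})^r$ is given by the
intersection matrix $(E_i \cdot E_j)$. This matrix is negative definite, so
the composite is surjective with finite kernel. We conclude that
\begin{equation}\label{eqn:Q}
Q \simeq V(E)/\Phi,
\end{equation}
where $\Phi$ is finitely generated, and is finite if $\Gamma$ is a tree.

We now prove Corollary~\ref{cor:Classify}. Conditions (1) and (2) are
equivalent by Theorem~\ref{thm:Div-2}. If some $E_i$ has positive genus,
then $\Pic^0(E_i)$ is not finitely generated. So neither is $\CH_0(E)$, and
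(2) fails. Suppose that every $E_i$ is rational. Then $\CH_0(E) = \Z$ and
$\Kr(R) = Q$. We have $SK_1(\P^1) = k^{\times}$, and all rational points
define the same map $K_2(\P^1) \to K_2(k)$. Lemma~\ref{lem:Curve}(1) thus
gives $V(E) \simeq H^1(\Gamma, \Z) \otimes K_2(k)$. By \cite{BT}, the group
$K_2(k)$ is a $\Q$-vector space, which is zero if and only if $k$ has
transcendence degree at most one over $\F_p$. A nonzero $\Q$-vector space
is not finitely generated. So \eqref{eqn:Q} shows that $Q = 0$ exactly when
(3) holds.

If $\Gamma$ is a tree, Lemma~\ref{lem:Curve}(1) gives
$V(E) = \oplus_i V(E_i)$. Each $V(E_i)$ is divisible, being a quotient of
$\Pic^0(E_i) \otimes k^{\times}$, and it is torsion-free
(see \cite[Lemma~7.6]{KS}). Hence $Q$ is uniquely divisible by
\eqref{eqn:Q}. It follows that $\Km(R) \to \CH_0(E)$ is an isomorphism on
the torsion subgroups. Since
$\CH_0(E) \simeq \Z \oplus (\oplus_i \Pic^0(E_i))$ in this case,
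Corollary~\ref{cor:Roitman} follows. $\hfill \square$

\section{Divisibility in higher dimension}\label{sec:High-D}
In this section, we deduce Theorem~\ref{thm:Div} from the case of surfaces.
The characteristic is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm:Div}]
The surjectivity follows from \eqref{eqn:chi} and Lemma~\ref{lem:Koszul}.
Let $\alpha = \sum_i [\fp_i, u_i]$ be an element of $F^d\Km(R)$ with
$\chi(\alpha) = 0$. The singular locus of $\Spec(R)$ has dimension at most
$d-2$, and it contains none of the $\fp_i$. By prime avoidance, we can
choose $g_1, \ldots , g_{d-2} \in \cap_i \fp_i$ such that
$Y = V(g_1, \ldots , g_{d-2})$ has pure dimension two and $Y \cap U$ lies
in the regular locus of $U$. Since $R$ is a complete local domain of
dimension $d$ and $Y$ is defined by $d-2$ equations, $Y \cap U$ is
connected by \cite[Exp.~XIII, Th\'eor\`eme~2.1]{SGA2}.

Let $Y_1, \ldots , Y_s$ be the irreducible components of $Y$. The
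normalization of $Y_j$ is the spectrum of a singularity $R_j$ of dimension
two. Let $U_j$ be its punctured spectrum. The finite map $U_j \to U$ has
finite Tor-dimension, because its image lies in the regular locus. So there
is a push-forward map $SK_1(U_j) \to SK_1(U)$, which is given on generators
by \eqref{eqn:Push}. By Lemma~\ref{lem:Norm}, it commutes with $\chi$, and
its image $H_j$ is the subgroup generated by all $[\fp, u]$ with
$\fp \in Y_j \cap U$. In particular, $H_j \subset F^d\Km(R)$. The group
$H^0_j = H_j \cap \Ker(\chi)$ is a quotient of $\Kr(R_j)$, so it is
divisible by Theorem~\ref{thm:Div-2}.

Let $H^0 = \sum_j H^0_j$. Modulo $H^0$, the group $H_j$ is generated by any
of its elements with $\chi = 1$. If $Y_j$ and $Y_l$ meet at a closed point
$\fp \in U$, a uniformizer of $D_{\fp}$ gives such an element in
$H_j \cap H_l$. As $Y \cap U$ is connected, it follows that $\chi$ is
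injective on $(\sum_j H_j)/H^0$. Hence $\alpha$ lies in the divisible group
$H^0$, and the proof is complete.
\end{proof}

\section{Proof of Srinivas' conjecture for tame quotients}\label{sec:Tame}
We prove Theorem~\ref{thm:Tame} in this section. In each case, the
punctured spectrum $V$ of the regular cover is a $G$-torsor over $U$. So
Lemma~\ref{lem:Transfer} shows that $\Kr(R)$ is the torsion subgroup of
$\Km(R)$, and that it is killed by $|G|^d$.

\subsection{Finite groups}
Let $R = S^G$ be a tame isolated quotient singularity. Let $\fn$ be the
maximal ideal of $S$, let $n = |G|$, and let $\Lambda = S \rtimes G$ be the
skew group ring. It has finite global dimension because $n$ is invertible
in $S$. The finitely generated $\Lambda$-modules are the $G$-equivariant
coherent sheaves on $\Spec(S)$. The equivariant coherent sheaves on $V$ are
the coherent sheaves on the regular scheme $U$. Localization, d\'evissage
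and resolution \cite{Quillen} thus give an exact sequence
\begin{equation}\label{eqn:Skew}
K_1(\Lambda) \to K_1(U) \to G_0(k[G]).
\end{equation}

The ring $\Lambda$ is semi-local, so $\Lambda^{\times}$ maps onto
$K_1(\Lambda)$. Every element of $1 + \fn\Lambda$ is an $n$-th power by the
binomial series. The quotient of $\Lambda^{\times}$ by $1 + \fn\Lambda$ is
$k[G]^{\times}$. This is a product of general linear groups over $k$, so
its abelianization is divisible. It follows that $K_1(\Lambda)$ is
$n$-divisible. Since $G_0(k[G])$ is torsion-free, \eqref{eqn:Skew} shows
that the torsion subgroup of $K_1(U)$ is $n$-divisible. The same is then
true for its direct summand $\Kr(R)$. As this group is killed by $n^d$, it
is zero. This proves part (1) of the theorem.

Suppose now that $R = S^G$ is wild. Let $G_l$ be a Sylow $l$-subgroup for a
prime $l \neq p$. We have just shown that the length map of $S^{G_l}$ is an
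isomorphism. Lemma~\ref{lem:Transfer}, applied to $R \subset S^{G_l}$,
shows that $\Kr(R)$ is killed by $[G : G_l]^d$. So it has no $l$-torsion.
This proves the last assertion of the theorem.

\subsection{Linearly reductive group schemes}
For part (2), we can assume that ${\rm char}(k) = p > 0$. By Nagata's
theorem, the identity component $G^0$ is diagonalizable and $G/G^0$ has
order prime to $p$. Let $W = \A^d_k$ with the given linear action, let
$Y = W/G$, and let $Y^o = (W \setminus \{0\})/G$. We have an exact sequence
\[
K_1(Y) \to K_1(Y^o) \to \Km(R) \to \wt{K}_0(Y),
\]
where $\wt{K}_0(Y)$ is the subgroup of classes of rank zero. Equivariant
localization and homotopy invariance \cite{Thomason} give an exact sequence
\[
K^G_1(k) \simeq K^G_1(W) \to K_1(Y^o) \to K^G_0(k).
\]
As $G$ is linearly reductive, the group on the left is a product of copies
of $k^{\times}$ and the group on the right is free. The map
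$K_1(Y) \to K_1(Y^o)$ factors through $K^G_1(W)$. Its cokernel is therefore
an extension of a free group by a divisible group. The torsion subgroup of
this cokernel is divisible, and it embeds in $\Kr(R)$, so it is zero. It
follows that $\Kr(R)$ embeds in $\wt{K}_0(Y)$.

If $G = G^0$, then $Y$ is an affine toric variety, and $\wt{K}_0(Y) = 0$ by
Gubeladze's theorem \cite{Gubeladze}. So the result holds for $G^0$. In
general, Lemma~\ref{lem:Transfer} now shows that $\Kr(R)$ is killed by
$|G/G^0|^d$. But $\wt{K}_0$ of a positively graded $k$-algebra with degree
zero part $k$ is $p$-primary torsion \cite{Weibel-1}. Hence $\Kr(R) = 0$.
$\hfill \square$

\begin{remk}\label{remk:Non-isolated}
One cannot allow non-isolated singularities, even in characteristic zero.
Let $A = \mathbb{C}[x,y,z]/(xy - z^2)$, and let $R$ be the local ring of
$A[t]$ at the origin. Apply the localization sequence for
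$A[t] \to A[t^{\pm 1}]$ and the fundamental theorem to $K$-theory with
support in the vertex of $\Spec(A)$. They show that $NK_1(A)$ embeds in
$\Km(R)$. This group is a $\Q$-vector space, and it is nonzero because
$K_1(A) \neq \mathbb{C}^{\times}$ by \cite{Srinivas-2}.
\end{remk}

\section{Counterexamples with wild ramification}\label{sec:Wild}
In this section, $k$ has characteristic $p > 0$, and we prove
Theorem~\ref{thm:Wild}. We fix a power $q \ge 3$ of $p$, and let $G$ be the
additive group of $\F_q \subset k$. We write $\Tr$ for the sum of the
$G$-translates.

\subsection{The singularities}
Consider the ring
\[
A = k[[x,y]]/(y - x^q + xy^{q-1}).
\]
Then $A = k[[x]]$, and $y$ is a unit times $x^q$. We let $c \in G$ act by
$x \mapsto x + cy$ and $y \mapsto y$. This preserves the equation because
$c^q = c$. Differentiating the equation shows that
\begin{equation}\label{eqn:omega}
\omega := \frac{dx}{1 - xy^{q-2}} = - \frac{dy}{y^{q-1}} .
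\end{equation}
So $\omega$ is a $G$-invariant generator of $\Omega^1_A$. We have
$\sum_{c \in \F_q} c^j = 0$ for $0 \le j < q-1$. Expanding
$\sum_c (x + cy)^i$, we get
\begin{equation}\label{eqn:Trace}
\Tr(A) \subset y^{q-1}A.
\end{equation}

Let $S = k[[x_1, \ldots , x_d]]$ be the completed tensor product of
$d \ge 3$ copies $A_1, \ldots , A_d$ of $A$, with the diagonal action. Let
$y_i$ and $\omega_i$ be the elements coming from $A_i$. Since $k$ is
perfect of characteristic $p$, the module $\Omega^1_S$ is free on
$\omega_1, \ldots , \omega_d$. The fixed scheme of each $c \neq 0$ is
defined by $(y_1, \ldots , y_d)$. So $G$ acts freely on the punctured
spectrum $V$ of $S$, and $R = S^G$ is an isolated quotient singularity.

Let $S_1 = k[[x_2, \ldots , x_d]]$, which we regard both as a subring of
$S$ and as the quotient $S/(x_1)$. The divisor $\{x_1 = 0\} \subset V$ is
$G$-stable, so it descends to a regular integral divisor $Y \subset U$. A
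$G$-invariant unit of $S_1$ is a unit on $Y$. Pushing it forward to $U$, we
get a homomorphism
\[
\theta \colon (S^{\times}_1)^G \to SK_1(U).
\]
The pull-back of $\theta(f)$ to $V$ is $[\sO_V/(x_1)] \cdot f = 0$. By
Lemma~\ref{lem:Transfer}, the image of $\theta$ lies in $\Kr(R)$.

We define a second homomorphism
$\delta \colon (S^{\times}_1)^G \to A_3$ as follows. We take the
coefficient of $\omega_2$ in $\dlog f$, and set $x_i = 0$ for all
$i \neq 3$.

\begin{lem}\label{lem:Residue}
If $\theta(f) = 0$, then $\delta(f) \in y^{q-1}_3 A_3$.
\end{lem}
\begin{proof}
Let $\mathcal{M}^1$ be the category of coherent torsion sheaves on $U$. The
localization sequence $K_2(F) \to K_1(\mathcal{M}^1) \to K_1(U)$ shows that
the class of $f$ in $K_1(\mathcal{M}^1)$ is a boundary. So there is
$\beta \in K_2(F)$ whose tame symbol is $f$ along $Y$ and is trivial along
all other prime divisors of $U$. As $V \to U$ is \'etale, the image of
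$\beta$ in $K_2(\Frac(S))$ has tame symbol $f$ along $\{x_1 = 0\}$ and
trivial tame symbol elsewhere.

Consider the $G$-invariant form
$\eta = \dlog \beta \in \Omega^2_{\Frac(S)}$. At a height one prime $(t)$
of $S$, the element $\beta$ is the sum of $\{t, w\}$ and of symbols of
units, where $w$ lifts the tame symbol (this fixes our sign convention). If
$w = 1 + ta$, the form $\dlog t \wedge \dlog w = w^{-1}dt \wedge da$ is
regular. It follows that $\eta - \dlog x_1 \wedge \dlog f$ is regular at
every height one prime. Since $\Omega^2_S$ is free, we get
\begin{equation}\label{eqn:eta}
\eta - \dlog x_1 \wedge \dlog f \in \Omega^2_S .
\end{equation}

Take the coefficient of $\omega_1 \wedge \omega_2$ in $\eta$, and set
$x_i = 0$ for $i \neq 1, 3$. Both operations commute with $G$. So we obtain
a $G$-invariant element $b$ of the ring
$B = k[[x_1, x_3]][x^{-1}_1] = A_3((x_1))$. Define
\[
\rho \colon B \to A_3, \quad \rho(a) = {\rm Res}_{x_1 = 0}(a\,\omega_1).
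\]
This map is $G$-equivariant, because $\omega_1$ is invariant and the
residue does not depend on the choice of a uniformizer of $A_1$. By
\eqref{eqn:eta}, we have $\rho(b) = \delta(f)$.

The group $G$ acts faithfully on the field $k((x_1))$, so there is
$e \in k((x_1))$ with $\Tr(e) = 1$. Then $b = \Tr(eb)$, and hence
$\delta(f) = \Tr(\rho(eb))$. We conclude by \eqref{eqn:Trace}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Wild}}
The element $h = x_2y_3 - x_3y_2$ of $S_1$ is $G$-invariant. By
\eqref{eqn:omega}, the coefficient of $\omega_2$ in $dh$ is
\[
y_3(1 - x_2y^{q-2}_2) + x_3y^{q-1}_2 .
\]
Both $y_2$ and $h$ vanish when $x_2 = 0$. It follows that
\[
\delta(1 + \lambda h) = \lambda y_3 \quad \mbox{for all } \lambda \in k.
\]
Since $q \ge 3$, these elements are distinct modulo $y^{q-1}_3$. By
Lemma~\ref{lem:Residue}, the classes $\theta(1 + \lambda h) \in \Kr(R)$ are
therefore pairwise distinct. So $\Kr(R)$ is an infinite torsion group, and
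it cannot be finitely generated. We obtain the theorem by taking $q = p$ if
$p$ is odd, and $q = 4$ if $p = 2$. $\hfill \square$

\end{document}
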